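\documentclass[10pt]{article}
\usepackage{amsmath, amsfonts, amssymb}
\numberwithin{equation}{section}

\newtheorem{Df}{Definition}[section]
\newtheorem{Te}[Df]{Theorem}
\newtheorem{Po}[Df]{Proposition}
\newtheorem{Cr}[Df]{Corollary}

\newcommand{\Bdm}{\noindent{\it Proof.}\ }
\newcommand{\Edm}{\ \rule{2mm}{2mm}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cupk}{\mathbin{\underset{K}{\smile}}}
\newcommand{\tcupk}{\mathbin{\underset{K}{\tilde{\smile}}}}
\newcommand{\capk}{\mathbin{\underset{K}{\frown}}}
\newcommand{\tHK}{\widetilde{HK}{}}

\begin{document}

\title{\bf Koszul duality by transposition of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Berger, Lambre and Solotar proved that the Koszul cohomology algebra of a finitely generated quadratic algebra, Koszul or not, is isomorphic to the modified Koszul cohomology algebra of its Koszul dual. We give a short proof, starting from the definitions. Koszul cochains are lifted to matrices, on which the product and the differential no longer depend on the relations. The theorem then follows because transposition commutes with the Kronecker product. The method also gives a duality for morphisms of quadratic algebras, and the known dualities in homology and in higher (co)homology. We illustrate it on a non-Koszul example.
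\end{abstract}

\tableofcontents

\section{Introduction}

By a quadratic algebra we mean an algebra $A=T(V)/(R)$, where $V$ is a finite dimensional vector space over a field $k$ and $R$ is a subspace of $V\otimes V$. The Koszul algebras of Priddy~\cite{priddy} are the best known examples, but the Koszul dual $A^!=T(V^{\ast})/(R^{\perp})$ makes sense for every $R$~\cite{manin, pp}. For a Koszul algebra, Buchweitz announced in 2003 an isomorphism between the suitably graded Hochschild cohomology algebras of $A$ and $A^!$. Keller~\cite{keller} and Herscovich~\cite{her} extended it to further structures. Berger, Lambre and Solotar~\cite{bls} showed that Koszulity can be dropped if Hochschild cohomology is replaced by \emph{Koszul cohomology}.

Our purpose is to give a simpler proof of the latter result. In Section 2, we recall the definitions. A Koszul cochain is a linear map from a certain subspace $W_p$ of $V^{\otimes p}$ to the quotient $A_m=V^{\otimes m}/I_m$. Cochains carry a product $\cupk$ and a differential $b_K$, whose signs depend on $p$. They also carry modified operations, marked by a tilde, whose signs depend on $m$.

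Section 3 contains the proof. Every cochain is induced by a matrix, that is, by a linear map $F:V^{\otimes p}\rightarrow V^{\otimes m}$. On matrices, the product and the differential read
\begin{equation} \label{intro}
(-1)^{pq}\,F\otimes G \qquad \mbox{and} \qquad F\otimes \id_V-(-1)^p\,\id_V\otimes F.
\end{equation}
\emph{These expressions do not involve $R$}, and transposition visibly preserves them. The relations only decide which matrices induce the zero cochain. These are the matrices such that $F(W_p)\subseteq I_m$, and transposition turns this condition into the same condition for $A^!$. This is the entire argument, and it proves the main theorem of~\cite{bls} (Theorems 1.1 and 8.3 there), in every characteristic.

\begin{Te} \label{main}
For every quadratic algebra $A$, the $\mathbb{N}\times\mathbb{N}$-graded unital associative algebras $(HK^{\bullet}(A),\cupk)$ and $(\tHK^{\bullet}(A^!),\tcupk)$ are isomorphic. On homogeneous components, this gives
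$$HK^p(A)_m\cong \tHK^m(A^!)_p \qquad (p,m\geq 0).$$
\end{Te}

Let us compare with earlier arguments. In~\cite{bls}, a cochain is transposed through the isomorphisms $W^!_m\cong A_m^{\ast}$ and $A^!_p\cong W_p^{\ast}$. Multiplicativity is obtained by pasting five commutative squares, and the differentials are then treated as commutators. The shortest other route that we know uses twisting morphisms. Chen, Yang and Zhou~\cite[Section 2]{cyz} observe that, under finiteness assumptions, a twisting morphism and its transpose have isomorphic twisted convolution algebras; see~\cite[Section 3.3]{bg} for an $A_{\infty}$ version. In the quadratic case, this amounts to exchanging the factors of the differential graded algebra $A^!\otimes A$, which is also described by Negron~\cite{negron}. These authors study Hochschild cohomology, but the exchange does not require Koszulity, so a proof of Theorem~\ref{main} can be drawn from their work. Both routes rest on the following three facts.
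\begin{enumerate}
\item[(a)] The \emph{algebra} $A^!$ is the graded dual of the \emph{coalgebra} $W_{\bullet}$, and likewise for $A$ and $W^!_{\bullet}$.
\item[(b)] Convolution products are compatible with the duality between algebras and coalgebras.
\item[(c)] The two differentials are graded commutators with canonical elements, and these elements correspond to each other.
\end{enumerate}
Our proof uses neither (a) nor (c), and all that remains of (b) is the identity $(F\otimes G)^t=F^t\otimes G^t$. The only link needed between $A$ and $A^!$ is the classical orthogonality of the subspaces defining them. The isomorphism itself is that of~\cite{bls}, and the idea of transposing belongs to~\cite{bls, cyz}. Our contribution is to transpose \emph{before} passing to the subspace and to the quotient, which removes the compatibilities to be checked.

In Section 4, the same proof is applied to any morphism of quadratic algebras, and (a) comes out as a special case. We also recover the dualities of~\cite{bls} in homology and in higher (co)homology. Section 5 treats a non-Koszul example. Neither section is needed for Theorem~\ref{main}.

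\section{Koszul cohomology}

We fix a quadratic algebra $A=T(V)/(R)$. Tensor products are taken over $k$, and tensor products of linear maps carry no sign. This section contains only definitions, which are those of~\cite{bls}.

\subsection{Recalling the Koszul cochains}

Put $I_0=I_1=0$, $W_0=k$, $W_1=V$ and, for $m,p\geq 2$,
$$I_m=\sum_{i+2+j=m}V^{\otimes i}\otimes R\otimes V^{\otimes j},\qquad W_p=\bigcap_{i+2+j=p}V^{\otimes i}\otimes R\otimes V^{\otimes j}.$$
Thus $A_m=V^{\otimes m}/I_m$. A \emph{Koszul cochain} of homological weight $p$ and coefficient weight $m$ is a linear map $W_p\rightarrow A_m$. We set
$$C(A)=\bigoplus_{p\geq 0}\Hom(W_p,A)=\bigoplus_{p,m\geq 0}\Hom(W_p,A_m).$$
Elements of $W_p$ are written $x_1\ldots x_p$, with a summation understood. Since $W_{p+q}\subseteq W_p\otimes W_q$, the following formulas make sense for $f:W_p\rightarrow A_m$ and $g:W_q\rightarrow A_n$:
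\begin{align}
(f\cupk g)(x_1\ldots x_{p+q}) &= (-1)^{pq}f(x_1\ldots x_p)\,g(x_{p+1}\ldots x_{p+q}), \label{cup}\\
b_K(f)(x_1\ldots x_{p+1}) &= f(x_1\ldots x_p)\,x_{p+1}-(-1)^p\,x_1\,f(x_2\ldots x_{p+1}). \label{diff}
\end{align}
The modified operations $\tcupk$ and $\tilde{b}_K$ are obtained by writing $(-1)^{mn}$ in place of $(-1)^{pq}$, and $(-1)^m$ in place of $(-1)^p$.

\begin{Df}
The Koszul cohomology $HK^{\bullet}(A)$ is the homology of $(C(A),b_K)$, with the product induced by $\cupk$. The modified Koszul cohomology $\tHK^{\bullet}(A)$ is the homology of $(C(A),\tilde{b}_K)$, with the product induced by $\tcupk$. Their components coming from $\Hom(W_p,A_m)$ are denoted by $HK^p(A)_m$ and $\tHK^p(A)_m$. The first is placed in bidegree $(p,m)$ and the second in bidegree $(m,p)$.
\end{Df}

The axioms of a differential graded algebra, which are implicit in this definition, are verified in Subsection~\ref{axioms}.

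\subsection{The Koszul dual}

We identify $V^{\ast\otimes p}$ with the dual of $V^{\otimes p}$ through
$$\langle \xi_1\otimes\cdots\otimes\xi_p,\ x_1\otimes\cdots\otimes x_p\rangle=\xi_1(x_1)\cdots\xi_p(x_p).$$
Orthogonals and transposes refer to this pairing. So a linear map $F:V^{\otimes p}\rightarrow V^{\otimes m}$ has a transpose $F^t:V^{\ast\otimes m}\rightarrow V^{\ast\otimes p}$. The \emph{Koszul dual} of $A$ is $A^!=T(V^{\ast})/(R^{\perp})$. The subspaces attached to $A^!$ as in the previous subsection are denoted by $I^!_m$ and $W^!_p$.

\section{Koszul duality in cohomology}

\subsection{The duality theorem}

\begin{Df}
A matrix is a linear map $F:V^{\otimes p}\rightarrow V^{\otimes m}$. The cochain $[F]$ induced by $F$ is the composite
$$W_p\hookrightarrow V^{\otimes p}\stackrel{F}{\longrightarrow}V^{\otimes m}\twoheadrightarrow A_m.$$
In the same way, $F^t$ induces a cochain $[F^t]:W^!_m\rightarrow A^!_p$ of $A^!$. We put $E=\id_V$.
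\end{Df}

Theorem~\ref{main} follows from the next statement by passing to homology.

\begin{Te} \label{cochain}
The rule $\varphi[F]=[F^t]$ defines a linear bijection $\varphi:C(A)\rightarrow C(A^!)$. It maps $\Hom(W_p,A_m)$ onto $\Hom(W^!_m,A^!_p)$, it preserves the unit, and
$$\varphi(f\cupk g)=\varphi(f)\tcupk\varphi(g),\qquad \varphi(b_K(f))=\tilde{b}_K(\varphi(f)).$$
\end{Te}

\Bdm
The orthogonal of $V^{\otimes i}\otimes R\otimes V^{\otimes j}$ is $V^{\ast\otimes i}\otimes R^{\perp}\otimes V^{\ast\otimes j}$, and taking orthogonals exchanges sums and intersections. Hence
\begin{equation} \label{orth}
I_m^{\perp}=W^!_m,\qquad W_p^{\perp}=I^!_p.
\end{equation}
For a matrix $F:V^{\otimes p}\rightarrow V^{\otimes m}$, we therefore have
\begin{equation} \label{kernel}
[F]=0\iff F(W_p)\subseteq I_m\iff F^t(I_m^{\perp})\subseteq W_p^{\perp}\iff [F^t]=0.
\end{equation}
Every homogeneous cochain of $A$ or of $A^!$ is induced by a matrix, since linear maps extend from subspaces and lift from quotients. So $\varphi$ is well defined and bijective.

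Let $G:V^{\otimes q}\rightarrow V^{\otimes n}$ be another matrix. The product of $A$ is induced by $\otimes$, so that the definitions (\ref{cup}) and (\ref{diff}) read
\begin{equation} \label{lift}
[F]\cupk[G]=(-1)^{pq}[F\otimes G],\qquad b_K[F]=[F\otimes E]-(-1)^p[E\otimes F].
\end{equation}
The coefficient weights of $[F^t]$ and $[G^t]$ are $p$ and $q$, so that the modified definitions for $A^!$ read
\begin{equation} \label{tlift}
[F^t]\tcupk[G^t]=(-1)^{pq}[F^t\otimes G^t],\qquad \tilde{b}_K[F^t]=[F^t\otimes E^t]-(-1)^p[E^t\otimes F^t].
\end{equation}
As transposition commutes with $\otimes$, the map $\varphi$ sends the right-hand sides of (\ref{lift}) to those of (\ref{tlift}). Finally, both units are $[\id_k]$.\Edm

\subsection{The differential graded algebra axioms} \label{axioms}

The proof above does not use these axioms. We read them off (\ref{lift}), so that even the meaning of Theorem~\ref{main} depends on no result of~\cite{bls}. If $H$ is a matrix with source $V^{\otimes r}$, both bracketings of $[F]\cupk[G]\cupk[H]$ are equal to $(-1)^{pq+pr+qr}[F\otimes G\otimes H]$. In the sum
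$$b_K[F]\cupk[G]+(-1)^p[F]\cupk b_K[G],$$
the two terms in $[F\otimes E\otimes G]$ cancel, and the other two add up to $b_K([F]\cupk[G])$. Since $W_2=R=I_2$, we have $[E\otimes E]=0$, hence
$$b_K(b_K[F])=[F]\cupk[E\otimes E]-[E\otimes E]\cupk[F]=0.$$
The bijection $\varphi$ carries these three identities to the modified operations on $C(A^!)$. This covers every quadratic algebra, because $A^{!!}=A$.

\section{Further dualities}

\subsection{Koszul duality for morphisms}

Let $B=T(U)/(S)$ be a second quadratic algebra, and let $u:U\rightarrow V$ be a linear map such that $(u\otimes u)(S)\subseteq R$. Then $(u^t\otimes u^t)(R^{\perp})\subseteq S^{\perp}$, so that $u$ and $u^t$ define algebra morphisms $B\rightarrow A$ and $A^!\rightarrow B^!$. Formulas (\ref{cup}) and (\ref{diff}) apply to cochains $W_p(B)\rightarrow A_m$, the letters $x_1$ and $x_{p+1}$ acting through $u$. They define the algebra $HK^{\bullet}(B,A)$. Similarly, the modified formulas define $\tHK^{\bullet}(A^!,B^!)$.

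\begin{Po}
The bigraded unital algebras $HK^{\bullet}(B,A)$ and $\tHK^{\bullet}(A^!,B^!)$ are isomorphic, and $HK^p(B,A)_m$ corresponds to $\tHK^m(A^!,B^!)_p$.
\end{Po}

\Bdm
In Section 3, take matrices $F:U^{\otimes p}\rightarrow V^{\otimes m}$, let $W_p$ and $I^!_p$ refer to $B$ and $B^!$, and put $E=u$. The equality $[E\otimes E]=0$ is now the hypothesis on $u$. Nothing else changes.\Edm

\medskip

For $V=0$, the differentials vanish. After cancelling the sign $(-1)^{pq}$ in both products, we obtain the classical algebra isomorphism $\bigoplus_p W_p(B)^{\ast}\cong B^!$, which is fact (a) of the introduction.

\subsection{Koszul duality in homology}

We first recall the definitions of~\cite{bls}. For a chain $z=a\otimes x_1\ldots x_q$ in $A_n\otimes W_q$ and a cochain $f:W_p\rightarrow A_m$, set
\begin{align*}
b_K(z) &= ax_1\otimes x_2\ldots x_q+(-1)^q\,x_qa\otimes x_1\ldots x_{q-1},\\
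f\capk z &= (-1)^{(q-p)p}f(x_{q-p+1}\ldots x_q)\,a\otimes x_1\ldots x_{q-p},\\
z\capk f &= (-1)^{pq}\,a\,f(x_1\ldots x_p)\otimes x_{p+1}\ldots x_q,
\end{align*}
where $b_K(z)=0$ if $q=0$, and both products are zero if $p>q$. The homology of $b_K$ is the $HK^{\bullet}(A)$-bimodule $HK_{\bullet}(A)$, with components $HK_q(A)_n$.

Let $A^{!\ast}=\bigoplus_q (A^!_q)^{\ast}$, the summand $(A^!_q)^{\ast}$ having weight $q$. An element $\beta$ of $A^!_p$ acts on $\lambda\in A^{!\ast}$ by
$$(\beta\lambda)(\alpha)=(-1)^p\lambda(\alpha\beta),\qquad (\lambda\beta)(\alpha)=\lambda(\beta\alpha).$$
With these actions, the formulas for $\tcupk$ and $\tilde{b}_K$ apply to cochains $W^!_n\rightarrow (A^!_q)^{\ast}$. They define the $\tHK^{\bullet}(A^!)$-bimodule $\tHK^{\bullet}(A^!,A^{!\ast})$. The following is Theorem 8.8 of~\cite{bls}, and we use the same map $\theta$.

\begin{Te} \label{homology}
Identify $HK^{\bullet}(A)$ with $\tHK^{\bullet}(A^!)$ through $\varphi$. Then the bimodules $HK_{\bullet}(A)$ and $\tHK^{\bullet}(A^!,A^{!\ast})$ are isomorphic, and $HK_q(A)_n$ corresponds to $\tHK^n(A^!,A^{!\ast})_q$.
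\end{Te}

\Bdm
By (\ref{orth}), the pairings of $W^!_n$ with $A_n$ and of $A^!_q$ with $W_q$ are perfect. So the formula
$$\theta(a\otimes w)(\omega)(\alpha)=\langle\omega,a\rangle\langle\alpha,w\rangle$$
defines a bijection $\theta:A_n\otimes W_q\rightarrow\Hom(W^!_n,(A^!_q)^{\ast})$. It may be computed on any tensors lifting $a$ and $\alpha$.

Let $z=a\otimes w$ and $f=[F]:W_p\rightarrow A_m$. We compare the actions of $f$ on $z$ with those of $\varphi(f)$ on $\theta(z)$. They all vanish if $p>q$, so assume $p\leq q$. Take $\omega\in W^!_{m+n}$ and $\alpha\in V^{\ast\otimes(q-p)}$. Omitting summations, write $w=w'\otimes w''$ in $W_{q-p}\otimes W_p$ and $\omega=\omega'\otimes\omega''$ in $W^!_m\otimes W^!_n$. Then
\begin{align*}
\theta(f\capk z)(\omega)(\alpha) &= (-1)^{(q-p)p}\langle\omega',Fw''\rangle\langle\omega'',a\rangle\langle\alpha,w'\rangle\\
&= (-1)^{pq+p}\langle\omega'',a\rangle\langle\alpha\otimes F^t\omega',w\rangle
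=(\varphi(f)\tcupk\theta(z))(\omega)(\alpha).
\end{align*}
Splitting instead $w$ in $W_p\otimes W_{q-p}$ and $\omega$ in $W^!_n\otimes W^!_m$, we get
\begin{align*}
\theta(z\capk f)(\omega)(\alpha) &= (-1)^{pq}\langle\omega',a\rangle\langle\omega'',Fw'\rangle\langle\alpha,w''\rangle\\
&= (-1)^{pq}\langle\omega',a\rangle\langle F^t\omega''\otimes\alpha,w\rangle
=(\theta(z)\tcupk\varphi(f))(\omega)(\alpha).
\end{align*}
Now put $e_A=[E]$ and $e_{A^!}=[E^t]=\varphi(e_A)$. For $h=\theta(z)$, the definitions give
$$b_K(z)=(-1)^q\,z\capk e_A-e_A\capk z,\qquad \tilde{b}_K(h)=(-1)^q\,h\tcupk e_{A^!}-e_{A^!}\tcupk h.$$
Hence $\theta\circ b_K=\tilde{b}_K\circ\theta$, and we conclude by passing to homology.\Edm

\subsection{Koszul duality in higher (co)homology}

Since $[E\otimes E]=0$, formulas (\ref{lift}) show that $e_A$ is a cocycle of square zero. The left action of its class is therefore a differential on $HK^{\bullet}(A)$ and on $HK_{\bullet}(A)$. The resulting homologies are the \emph{higher} Koszul cohomology $HK^{\bullet}_{hi}(A)$ and homology $HK^{hi}_{\bullet}(A)$. The modified versions for $A^!$ are defined from $e_{A^!}\tcupk -$. We recover Theorems 8.7 and 8.11 of~\cite{bls}.

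\begin{Cr}
There is an isomorphism $HK^{\bullet}_{hi}(A)\cong\tHK^{\bullet}_{hi}(A^!)$ of bigraded algebras, and a compatible isomorphism $HK^{hi}_{\bullet}(A)\cong\tHK^{\bullet}_{hi}(A^!,A^{!\ast})$ of bigraded bimodules.
\end{Cr}

\Bdm
The isomorphisms of Theorems~\ref{main} and~\ref{homology} respect products and actions, and $\varphi(e_A)=e_{A^!}$. So they commute with these differentials.\Edm

\section{A non-Koszul example}

We follow one class through the duality, for the non-Koszul algebra
$$A=k\langle x,y\rangle/(x^2,\ y^2-xy)$$
of~\cite[Section 9]{bls}. If $(\xi,\eta)$ is the basis dual to $(x,y)$, then $W^!_2=R^{\perp}$ has basis $\eta\xi$, $\xi\eta+\eta^2$.

Define $f:V\rightarrow A_2$ by $f(x)=0$ and $f(y)=xy$. In $A$ we have $yxy=y^3=xy^2=x^2y=0$. Hence $b_K(f)$ vanishes on $y^2-xy$ as well as on $x^2$, and $f$ is a cocycle.

Since $xy=y^2$ in $A$, the cochain $f$ has two obvious lifts $F$ and $G$ vanishing on $x$, given by $F(y)=x\otimes y$ and $G(y)=y\otimes y$. The matrix $F^t$ sends $\xi\eta$ to $\eta$ and the other three monomials to zero, while $G^t$ sends $\eta^2$ to $\eta$ and the other three to zero. As (\ref{kernel}) predicts, they have the same restriction $g=\varphi(f)$ to $W^!_2$, namely
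$$g(\eta\xi)=0,\qquad g(\xi\eta+\eta^2)=\eta.$$

Let us check directly that $g$ is a cocycle. The space $A_3$ is spanned by $xyx$, so $W^!_3=I_3^{\perp}$ is spanned by $(\xi\eta+\eta^2)\xi=(\xi+\eta)\eta\xi$. On this element, $\tilde{b}_K(g)$ takes the value
$$g(\xi\eta+\eta^2)\,\xi+(\xi+\eta)\,g(\eta\xi)=\eta\xi,$$
which is zero in $A^!$. Finally, for any cochain $h:V^{\ast}\rightarrow k$, the coboundary $\tilde{b}_K(h)$ takes opposite values on $\eta\xi$ and on $\xi\eta+\eta^2$, so it differs from $g$. Thus $f$ and $g$ represent corresponding nonzero classes in $HK^1(A)_2\cong\tHK^2(A^!)_1$.

\end{document}
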